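\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GX}{\mathcal{G}\!X}
\newcommand{\CX}{\mathcal{C}\!X}
\newcommand{\CW}{\mathcal{C}W}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Supp}{Supp}

\title[Chow quotients by a degree count]{Chow quotients of $\CC^*$-actions by a degree count}
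\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Occhetta, Romano, Sol\'a Conde and Wi\'sniewski showed that the normalized Chow quotient of an equalized $\CC^*$-action on a smooth projective variety is built from the GIT quotients by blowups, arranged in normalized Cartesian squares. We give a short and elementary proof of this theorem, based on one inequality between degrees of curves. It does not need their hypothesis on the codimension of the Bia{\l}ynicki-Birula cells. We also show by an example that the fiber products involved can be reducible, so that the statement must refer to their main components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A $\CC^*$-action on a projective variety $X$ has two kinds of projective quotients. The GIT quotients \cite{MFK} depend on a linearization, and undergo birational transformations when it varies \cite{Th96}. The Chow quotient \cite{KSZ,Kap} involves no choice: it parametrizes the closures of the general orbits and their limits as cycles. We denote its normalization by $\CX$.

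Let $L$ be a linearized ample line bundle on $X$, with weights $0=a_0<\dots<a_r$ at the fixed points, and let $Y_k$ be the set of fixed points of weight $a_k$. There is a geometric quotient $\GX_{k,k+1}$ for each interval $(a_k,a_{k+1})$, and a quotient $\GX_{k,k}$ for each value $a_k$. By discarding the sections of the multiples of $L$ whose weights are too small or too large, one obtains birational modifications $X_{i,j}$ of $X$, for $0\le i<j\le r$, called \emph{prunings} (Definition \ref{def:pruning}). We write $\CX_{i,j}$ for their normalized Chow quotients, and put $\CX_{k,k}:=\GX_{k,k}$ for $0<k<r$.

Occhetta, Romano, Sol\'a Conde and Wi\'sniewski described how these varieties fit together when $X$ is smooth and the action is \emph{equalized}, meaning that every point that is not fixed has trivial isotropy \cite[Theorem 1.1]{ORSW}. Our aim is to give a simpler proof of their result, in the following form.

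\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety with a nontrivial equalized $\CC^*$-action, and let $L$ be a linearized ample line bundle. Then $\CX=\CX_{0,r}$, and $\CX_{k,k+1}=\GX_{k,k+1}$ for $0\le k<r$. Whenever $j-i\ge2$, the natural birational maps
\begin{equation}\label{eq:rhombus}
\begin{tikzcd}[column sep={4.5em,between origins},row sep={3.2em,between origins}]
&\CX_{i,j}\arrow[dl,"s"']\arrow[dr,"d"]&\\
\CX_{i,j-1}\arrow[dr]&&\CX_{i+1,j}\arrow[dl]\\
&\CX_{i+1,j-1}&
\end{tikzcd}
\end{equation}
are morphisms. These rhombuses form a commutative triangular diagram, with $\CX$ at the top and the GIT quotients in the two lowest rows. Moreover:
\begin{itemize}
\item[(a)] The maps $s$ and $d$ are blowups. More precisely, they are the normalized blowups along the scheme-theoretic inverse images of $Y_{j-1}\subset\GX_{j-1,j-1}$ and of $Y_{i+1}\subset\GX_{i+1,i+1}$, respectively.
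\item[(b)] Every rhombus is a normalized Cartesian square: $\CX_{i,j}$ is the normalization of the main component of $\CX_{i,j-1}\times_{\CX_{i+1,j-1}}\CX_{i+1,j}$.
\item[(c)] If $j-i=2$, then $s$ and $d$ are blowups of smooth varieties along smooth centers, and the fiber product is irreducible.
\end{itemize}
\end{theorem}

In \cite{ORSW} it is also assumed that the Bia{\l}ynicki-Birula cells of the fixed point components of weights $a_1,\dots,a_{r-1}$ have codimension at least two. This hypothesis is weakened in \cite[Corollary 7.1]{ORSW}, and we will not need it at all. The precise form of (a) is that of \cite[Proposition 5.6 and Remark 5.10]{ORSW}.

The \emph{main component} in (b) is the only irreducible component that dominates the base. If the fiber product is irreducible, then (b) says that $\CX_{i,j}$ is its normalization. The main component is not mentioned in \cite[Theorem 1.1]{ORSW}, but that statement has to be read in this way: Example \ref{ex:reducible} satisfies all its hypotheses and has a reducible fiber product.

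The proof in \cite{ORSW} constructs the prunings as smooth varieties, by a sequence of flips. It then shows that their universal families of cycles are flat, uses a vector bundle to map each Chow quotient to a Grassmannian, obtains $s$ and $d$ from linear projections, and studies their fibers. We avoid all these steps by proving directly that
\[
\CX_{i,j}\text{ is the least normal birational model dominating }\GX_{i,i+1},\dots,\GX_{j-1,j}.
\]
The reason is the following. When a general orbit degenerates, the limit cycle contains the limit orbit in each geometric quotient. These orbits already account for the whole degree of the cycle. Hence the cycle and the list of orbits determine each other. The diagram and part (b) follow formally, and the centers are found by a short computation in a graded ring.

This description of the Chow quotient has well-known precedents. Chow quotients of torus actions were identified with main components of inverse limits of GIT quotients for toric varieties in \cite{KSZ,CM}, and for certain Grassmannians in \cite{Th99}. B\"aker, Hausen and Keicher \cite[Section 2]{BHK} deduced the general case from the toric one. The closest argument to ours is due to Hu \cite[Theorem 3.8]{Hu}, who also recovers a cycle from its stable orbits. He relies on Kapranov's morphisms to the GIT quotients and on the subdivision of the moment polytope given by a limit cycle, and assumes that such cycles are determined by their supports. In our setting the degree count replaces these three ingredients. It is a variant of the count used in \cite[Lemma 4.3]{ORSW} to show that limit cycles are reduced. Finally, the description of a single wall crossing (Proposition \ref{prop:wall} and the irreducibility in (c)) is due to Thaddeus \cite[Section 1]{Th96}, following Brion and Procesi, and we include a proof.

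None of the results just mentioned is used below. We need only basic properties of GIT quotients, Chow varieties and blowups and, for the last assertion of (c), the Bia{\l}ynicki-Birula theorem.

\subsection*{Outline}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:prun} compares the orbits of $X$ with those of its prunings. The degree count is in Section \ref{sec:Chow}. In Section \ref{sec:main} we compute the centers and prove Theorem \ref{thm:main}. Section \ref{sec:final} contains the example of a reducible fiber product.

\section{Preliminaries on $\CC^*$-actions and GIT quotients}\label{sec:prelim}

We work over $\CC$. Varieties are reduced and irreducible, and points are closed.

\subsection{Weight intervals}\label{ssec:intervals}
Let $B=\bigoplus_{m\ge0,\,u\in\ZZ}B_{m,u}$ be a finitely generated domain, graded by a \emph{degree} $m$ and a \emph{weight} $u$, whose part of degree zero is $\CC$. A \emph{form} is a nonzero element $f$ of some $B_{m,u}$ with $m>0$, and its \emph{slope} is $u/m$. The variety $W=\Proj B$, taken with respect to the degree, is covered by the affine open sets $W_f=\Spec B_{(f)}$.

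Choose $e>0$ such that the $e$-th Veronese subalgebra of $B$ is generated by the elements of degree $e$. A basis of this space consisting of forms, of weights $u_0,\dots,u_N$, embeds $W$ in $\PP^N$. The weight grading corresponds to the action
\begin{equation}\label{eq:action}
t\cdot w=(t^{u_0}w_0:\dots:t^{u_N}w_N).
\end{equation}
(The opposite sign convention gives the same orbits and the same quotients.) The \emph{weight interval} $I(w)\subset\RR$ of $w\in W$ is the convex hull of $\{u_l/e\mid w_l\ne0\}$. It depends only on the orbit of $w$, and we denote its length by $|I(w)|$.

\begin{lemma}\label{lem:interval}
Let $w\in W$.
\begin{itemize}
\item[(a)] A rational number $\tau$ lies in $I(w)$ if and only if some form of slope $\tau$ is nonzero at $w$.
\item[(b)] The point $w$ is fixed if and only if $|I(w)|=0$. The left and right endpoints of $I(w)$ are the weight intervals of the fixed points $\lim_{t\to0}tw$ and $\lim_{t\to\infty}tw$.
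\item[(c)] If $w$ has trivial isotropy, the curve $\overline{\CC^*w}\subset\PP^N$ has degree $e|I(w)|$.
\end{itemize}
\end{lemma}

\begin{proof}
The rational points of $I(w)$ are the slopes of the monomials in the coordinates that are nonzero at $w$. If $f$ is a form with $f(w)\neq0$, then $f^e$ is a linear combination of monomials with the slope of $f$, and one of them is nonzero at $w$. This proves (a), and (b) is clear from \eqref{eq:action}. In (c), the orbit map is injective, and it extends to a map $\PP^1\to\PP^N$ given by homogeneous polynomials of degree $e|I(w)|$ without common zeros.
\end{proof}

\subsection{Geometric quotients}\label{ssec:GIT}
From now on $(X,L)$ is as in Theorem \ref{thm:main}. We apply the above to $X=\Proj A$, where $A_{m,u}=\HH^0(X,mL)_u$ is the space of sections of weight $u$. The weight interval of a point of $Y_k$ is $\{a_k\}$, so the endpoints of every $I(x)$ are among $a_0,\dots,a_r$. For $i\le j$ we set
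\[
U_{i,j}:=\{x\in X\mid [a_i,a_j]\subset I(x)\}.
\]
Given a rational $\tau\in[0,a_r]$, the semistable set $X^{ss}(\tau)$ is the union of the sets $X_f$ with $f$ of slope $\tau$. By Lemma \ref{lem:interval}(a), it is $U_{k,k}$ if $\tau=a_k$, and $U_{k,k+1}$ if $a_k<\tau<a_{k+1}$. All these sets contain the dense open set $U_{0,r}=U_{0,0}\cap U_{r,r}$.

We recall from \cite[Chapter 1]{MFK} that the projective variety $\Proj\bigoplus_{m}A_{m,m\tau}$ is the good quotient of $X^{ss}(\tau)$. It is denoted by $\GX_{k,k}$ or $\GX_{k,k+1}$, accordingly. Two points have the same image in it if and only if their orbit closures meet in $X^{ss}(\tau)$. If $f$ has slope $\tau$ and $R=\bigoplus_{n\in\ZZ}R_n$ is the coordinate ring of $X_f$, graded by weight, then $\Spec R_0$ is an open subset of the quotient, with inverse image $X_f$. The inclusions of semistable sets induce morphisms
\begin{equation}\label{eq:wall}
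\GX_{k-1,k}\longrightarrow\GX_{k,k}\longleftarrow\GX_{k,k+1},\qquad 0<k<r.
\end{equation}
Since $U_{k,k+1}$ contains no fixed points, its orbits are closed in it. They are therefore the fibers of the quotient map $\pi_k\colon U_{k,k+1}\to\GX_{k,k+1}$.

\begin{lemma}\label{lem:bundle}
Let $\Spec R\subset X$ be an invariant affine open set, and let $O$ be a one-dimensional orbit that is closed in it. Then both $R_1$ and $R_{-1}$ contain a function without zeros on $O$. Consequently $\pi_k$ is a Zariski locally trivial $\CC^*$-bundle, and $\GX_{k,k+1}$ is smooth.
\end{lemma}

\begin{proof}
The action is equalized, so restriction to $O$ is a graded surjection $R\to\CC[t,t^{-1}]$, and we may lift $t$ and $t^{-1}$. For the second claim, note that if $0\ne h\in R_1$, then $R[h^{-1}]$ is the ring of Laurent polynomials in $h$ over $R[h^{-1}]_0$.
\end{proof}

\subsection{Birational models}\label{ssec:models}
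By Lemma \ref{lem:bundle}, every $\GX_{k,k+1}$ has function field $K=\CC(X)^{\CC^*}$. A \emph{model} is a projective variety with an identification of its function field with $K$. For two models we write $M\ge N$ if the induced birational map $M\dashrightarrow N$ is a morphism. Any diagram of such morphisms commutes, and $M\ge N\ge M$ implies that $M\to N$ is an isomorphism.

Given models $M_1,\dots,M_n$, their \emph{graph} is the closure in $M_1\times\dots\times M_n$ of the diagonal image of a common dense open set. We denote its normalization by $M_1\vee\dots\vee M_n$. We will use three formal facts.
\begin{itemize}
\item[(M1)] $M_1\vee\dots\vee M_n$ is the least normal model $M$ with $M\ge M_l$ for all $l$. This follows from the universal properties of the product and of the normalization.
\item[(M2)] If $M_1,M_2\ge N$, then $M_1\times_NM_2\to N$ is an isomorphism over a dense open set. So the graph of $M_1,M_2$ is the only component of the fiber product that dominates $N$, and $M_1\vee M_2$ is the normalization of this main component.
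\item[(M3)] A birational morphism of varieties $M\to N$ factors through the blowup of a nonzero ideal $\cI\subset\cO_N$ if and only if $\cI\cO_M$ is invertible \cite[II.7.13, II.7.14]{Ha}. So the normalized blowup of a model $N$ along $\cI$ is the least normal model $M\geq N$ on which $\cI$ becomes invertible.
\end{itemize}

\section{Prunings}\label{sec:prun}

We use the definition of \cite[Definition 3.1]{ORSW}, which comes from \cite{BRSU}.

\begin{definition}\label{def:pruning}
Let $J=[\tau_-,\tau_+]\subset[0,a_r]$, with $\tau_-<\tau_+$ rational. Let $A(J)\subset A$ be the subalgebra spanned by $1$ and by the forms whose slope lies in $J$ and whose degree $m$ satisfies $m\tau_\pm\in\ZZ$. The \emph{pruning} of $X$ with respect to $J$ is $X(J):=\Proj A(J)$. We write $X_{i,j}$ for $X(J)$ when $\tau_-\in(a_i,a_{i+1})$ and $\tau_+\in(a_{j-1},a_j)$.
\end{definition}

The algebra $A(J)$ is finitely generated. Indeed, if we fix finitely many forms generating $A$, then $A(J)$ is spanned by monomials in them, whose exponents form a finitely generated semigroup by Gordan's lemma. Note that $X([0,a_r])=X$. Our arguments apply to every choice of $\tau_\pm$, and the following lemma is all we need to know about prunings.

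\begin{lemma}\label{lem:pruning}
Let $\Omega\subset X$ be the set of points $x$ such that $I(x)$ meets the interior of $J$. The inclusion $A(J)\subset A$ induces an equivariant open immersion $\Omega\hookrightarrow X(J)$. The weight interval of $x\in\Omega$, computed in $X(J)$, is $I(x)\cap J$.
\end{lemma}

\begin{proof}
Every form with slope in $J$ has a power in $A(J)$. By Lemma \ref{lem:interval}(a), $\Omega$ is then the union of the sets $X_f$, where $f\in A(J)$ is a form with slope in the interior of $J$. Each $X_f$ is the inverse image of $X(J)_f$, so for the first claim it suffices to show that $A(J)_{(f)}=A_{(f)}$. The ring $A_{(f)}$ is spanned by fractions $g/f^n$ with $g$ a form. As $m$ grows the slope of $gf^m$ tends to that of $f$, so $g/f^n=gf^m/f^{n+m}$ lies in $A(J)_{(f)}$. The second claim follows from Lemma \ref{lem:interval}(a).
\end{proof}

\section{Chow quotients}\label{sec:Chow}

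Let $W\subset\PP^N$ be as in Section \ref{ssec:intervals}, with a nontrivial action. The effective $1$-cycles of a given degree on $W$ are the points of a projective algebraic set $\Chow(W)$, and the incidence set $\{(Z,w)\mid w\in\Supp Z\}$ is closed in $\Chow(W)\times W$ (see \cite[Chapter 4]{GKZ}). On a small enough invariant dense open set $V\subset W$, the assignment $w\mapsto\overline{\CC^*w}$ is a morphism $V\to\Chow(W)$. The \emph{Chow quotient} $\overline{\CW}$ is the closure of its image \cite{Kap}, and the \emph{normalized Chow quotient} $\CW$ is the normalization of $\overline{\CW}$.

The next statement is the core of the paper. It applies at once to $X$ and to all the $X_{i,j}$.

\begin{proposition}\label{prop:key}
Let $W=X(J)$, where $J=[\tau_-,\tau_+]$ with $a_i\le\tau_-<a_{i+1}$ and $a_{j-1}<\tau_+\le a_j$. There is an isomorphism
\[
\CW\simeq\GX_{i,i+1}\vee\dots\vee\GX_{j-1,j},
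\]
compatible with the natural rational maps from $X$.
\end{proposition}

\begin{proof}
Throughout the proof $k$ runs from $i$ to $j-1$. The intervals $J_k:=J\cap[a_k,a_{k+1}]$ have positive length and cover $J$. By Lemma \ref{lem:pruning} we may regard each $U_{k,k+1}$ as an open subset of $W$, and we may assume that $V\subset U_{0,r}$. We embed $W$ as in Section \ref{ssec:intervals}, and compute degrees and weight intervals in $W$. The points of $V$ have interval $J$, so all the cycles in $\overline{\CW}$ have degree $e|J|$, by Lemma \ref{lem:interval}(c).

Let $\Theta$ be the closure of the image of
\[
V\longrightarrow\overline{\CW}\times\prod_k\GX_{k,k+1},\qquad x\longmapsto\big(\overline{\CC^*x},(\pi_k(x))_k\big).
\]
It projects onto $\overline{\CW}$, and onto the graph of the $\GX_{k,k+1}$. A bijective morphism of complex projective varieties is finite and birational, so it induces an isomorphism of normalizations. It is therefore enough to show that both projections are injective. Let $(Z,(g_k)_k)\in\Theta$, and let $C_k\subset W$ be the closure of the orbit $\pi_k^{-1}(g_k)$.

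First, $C_k$ is a component of $Z$. Indeed, the set of pairs $(Z',g)\in\overline{\CW}\times\GX_{k,k+1}$ with $\pi_k^{-1}(g)\not\subset\Supp Z'$ is the image under $\mathrm{id}\times\pi_k$ of the open set
\[
\{(Z',x)\in\overline{\CW}\times U_{k,k+1}\mid x\notin\Supp Z'\},
\]
and so it is open by Lemma \ref{lem:bundle}. Thus the condition $\pi_k^{-1}(g_k)\subset\Supp Z$ is closed. It holds on the image of $V$, hence on $\Theta$.

Now let $\mathcal S$ be the set of distinct curves among the $C_k$. For $C\in\mathcal S$, write $I(C)\subset J$ for the interval of its dense orbit. By Lemma \ref{lem:pruning} we have $I(C_k)\supset J_k$, so these intervals cover $J$. The orbits in question have trivial isotropy, and Lemma \ref{lem:interval}(c) gives
\[
e|J|=\deg Z\ \ge\ \sum_{C\in\mathcal S}\deg C=e\sum_{C\in\mathcal S}|I(C)|\ \ge\ e|J|.
\]
Both inequalities must be equalities. The first one gives $Z=\sum_{C\in\mathcal S}C$, so the points $g_k$ determine $Z$. The second one shows that the intervals $I(C)$ have disjoint interiors. Then $C_k$ is the only component of $Z$ whose interval contains $J_k$, so $Z$ determines the points $g_k$.
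\end{proof}

\section{Proof of the main statement}\label{sec:main}

By Proposition \ref{prop:key}, going one step up in the diagram amounts to dominating one more geometric quotient. We now translate this condition into the invertibility of an ideal. As noted in the Introduction, the next two statements go back to \cite[Section 1]{Th96}.

\begin{lemma}\label{lem:local}
Let $\Spec R\subset X$ be an invariant affine open set. Let $\fa_+$ and $\fa_-$ be the ideals generated by the homogeneous elements of positive and of negative weight, respectively. Then $\fa_\pm=R\cdot R_{\pm1}$, and so $R_{\pm n}=(R_{\pm1})^n$ for $n\ge1$. The subschemes $V(\fa_+)$, $V(\fa_-)$ and $V(\fa_++\fa_-)$ are smooth.
\end{lemma}

\begin{proof}
The points at which one of the equalities $\fa_\pm=R\cdot R_{\pm1}$ fails, or one of the three subschemes is singular, form a closed invariant set. If it is not empty, it contains a closed orbit. Along a closed one-dimensional orbit all the ideals in question are trivial, by Lemma \ref{lem:bundle}. It remains to consider a fixed point $y$.

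Its maximal ideal $\fm\subset R$ is homogeneous, so we may choose homogeneous elements $z_1,\dots,z_n\in\fm$ giving a basis of $\fm/\fm^2$. We claim that the weight $c$ of each $z_l$ lies in $\{-1,0,1\}$. The zero set of the other parameters has a unique component $C$ through $y$. It is an invariant curve, smooth at $y$, with local parameter $z_l$. A homogeneous function on $C$ vanishing to order $m$ at $y$ then has weight $mc$. If $|c|\ge2$, the $|c|$-th roots of unity would act trivially on $C$ while $\CC^*$ would not, which is impossible for an equalized action.

Since $X$ is smooth, the maps $\CC[z]/(z)^m\to R/\fm^m$ are graded isomorphisms. So the Taylor series of a homogeneous element of positive weight involves only monomials of positive weight, and each of them is divisible by a parameter of weight $1$. Hence these parameters generate $\fa_+$ in $\widehat{\cO}_{X,y}$, and therefore in $\cO_{X,y}$. In the same way, the parameters of weight $-1$ generate $\fa_-$ at $y$. All the assertions at $y$ follow.
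\end{proof}

\begin{proposition}\label{prop:wall}
Let $0<k<r$.
\begin{itemize}
\item[(a)] The quotient map embeds $Y_k$ in $\GX_{k,k}$ as a closed subscheme, with ideal $\cI_k\neq0$. The morphisms \eqref{eq:wall} are isomorphisms over its complement.
\item[(b)] A model $M\ge\GX_{k,k}$ satisfies both $M\ge\GX_{k-1,k}$ and $M\ge\GX_{k,k+1}$ if and only if $\cI_k\cO_M$ is invertible.
\item[(c)] The scheme-theoretic inverse images of $Y_k$ in $\GX_{k-1,k}$ and $\GX_{k,k+1}$ are smooth. Their points are the orbits whose interval has $a_k$ as an endpoint.
\end{itemize}
\end{proposition}

\begin{proof}
All the claims are local on $\GX_{k,k}$. So we fix a form $f$ of slope $a_k$, write $X_f=\Spec R$, and work over $\Spec R_0$. The scheme $V(\fa_++\fa_-)$ is reduced by Lemma \ref{lem:local}, and its points are the fixed points of $X_f$. Thus it equals $Y_k\cap X_f$. Its coordinate ring is
\[
R/(\fa_++\fa_-)=R_0/R_1R_{-1},
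\]
so $Y_k$ embeds in $\GX_{k,k}$ with ideal $\cI_k=R_1R_{-1}$.

A homogeneous element $g/f^n$ of $R$ has positive weight exactly when $g$ has slope larger than $a_k$, and every form has a power whose degree is a multiple of $\deg f$. Hence Lemma \ref{lem:interval}(a) gives
\begin{equation}\label{eq:open}
X_f\cap U_{k,k+1}=X_f\setminus V(\fa_+),\qquad X_f\cap U_{k-1,k}=X_f\setminus V(\fa_-).
\end{equation}
These sets are not empty, so we may pick nonzero elements $h_\pm\in R_{\pm1}$. By \eqref{eq:open} and Lemma \ref{lem:local}, the part of $\GX_{k,k+1}$ over $\Spec R_0$ is covered by the spectra of the rings
\[
R[h^{-1}]_0=R_0[R_1/h],\qquad 0\ne h\in R_1.
\]
These are the standard charts of the blowup of the ideal $h_-R_1\subset R_0$. Likewise, $\GX_{k-1,k}$ is the blowup of $h_+R_{-1}$. The product of the two ideals is $h_+h_-\cI_k$, and on a variety a product of two ideals is invertible if and only if both factors are. In view of (M3), this proves (b) and the rest of (a).

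On $X_f\setminus V(\fa_+)$ the ideal generated by $\cI_k$ is $\fa_+\fa_-=\fa_-$, which defines a smooth subscheme. By \eqref{eq:open}, its points are those whose interval starts at $a_k$. Since $\pi_k$ is a locally trivial bundle, (c) follows for $\GX_{k,k+1}$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:key} gives
\[
\CX_{i,j}=\GX_{i,i+1}\vee\dots\vee\GX_{j-1,j},\qquad \CX=\GX_{0,1}\vee\dots\vee\GX_{r-1,r}.
\]
Thus $\CX=\CX_{0,r}$, and $\CX_{k,k+1}=\GX_{k,k+1}$ because the latter is smooth. By (M1) and \eqref{eq:wall}, all the maps in \eqref{eq:rhombus} are morphisms of models, so they commute. Moreover, (M1) gives $\CX_{i,j}=\CX_{i,j-1}\vee\CX_{i+1,j}$ for $j-i\ge2$, and (b) follows from (M2).

To prove (a), set $k=j-1$, so that $\CX_{i,j-1}\ge\GX_{k-1,k}\ge\GX_{k,k}$. By (M1), $\CX_{i,j}$ is the least normal model $M\ge\CX_{i,j-1}$ such that $M\ge\GX_{k,k+1}$. By Proposition \ref{prop:wall}(b), the last condition means that $\cI_k\cO_M$ is invertible. So, by (M3), $s$ is the normalized blowup along the inverse image of $Y_{j-1}$. The argument for $d$ is symmetric, with $k=i+1$. Both maps are also blowups in the strict sense, since every birational morphism of projective varieties is the blowup of some ideal \cite[II.7.17]{Ha}.

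Finally, let $(i,j)=(k-1,k+1)$. By Lemma \ref{lem:bundle} and Proposition \ref{prop:wall}(c), we are blowing up smooth varieties along smooth centers, and no normalization is needed. To see that the fiber product $P$ of \eqref{eq:wall} is irreducible, we show that the finite map $\CX_{k-1,k+1}\to P$ is surjective. Over the complement of $Y_k$ this follows from Proposition \ref{prop:wall}(a).

Let $y\in Y_k$, and let $p$ and $q$ be the numbers of local parameters at $y$ of weights $1$ and $-1$. The Bia{\l}ynicki-Birula theorem \cite[Theorem 4.1]{BB} says that the points $x$ with $\lim_{t\to0}tx=y$ form an affine space of dimension $p$, and that those with $\lim_{t\to\infty}tx=y$ form one of dimension $q$. The one-dimensional orbits in these spaces make up the fibers $F_+\subset\GX_{k,k+1}$ and $F_-\subset\GX_{k-1,k}$ over $y$. So the fiber $F_-\times F_+$ of $P$ is irreducible of dimension $p+q-2$. Now $F_+$ lies in the center of $d$, which has codimension $q$ along it, because the smooth scheme $V(\fa_-)$ has codimension $q$ at $y$. The fiber of $\CX_{k-1,k+1}$ over $y$ is then a $\PP^{q-1}$-bundle over $F_+$. It has dimension $p+q-2$, so it maps onto $F_-\times F_+$.
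\end{proof}

\section{Final remarks}\label{sec:final}

Thaddeus observed that the fiber product of \eqref{eq:wall} can be reducible when $X$ is singular \cite[1.11]{Th96}. We show that in the higher rows of the diagram this can happen even under all the hypotheses of \cite[Theorem 1.1]{ORSW}.

\begin{example}\label{ex:reducible}
Let $X$ be the fivefold $\PP(\cO_{\PP^3}(3)^{\oplus2}\oplus\cO_{\PP^3}(1))$, in Grothendieck's notation, and let $L$ be its tautological line bundle, which is very ample. The points of $X$ are the classes of quadruples $(x,y,z,w)\in\CC^2\times\CC^2\times\CC^2\times\CC$, with $(x,y)\ne0$ and $(z,w)\ne0$, under the relation
\[
(x,y,z,w)\sim(\lambda x,\lambda y,\mu z,\lambda^2\mu w),\qquad\lambda,\mu\in\CC^*.
\]
A basis of $\HH^0(X,L)$ is given by the products of $z_1$ or $z_2$ with the cubic monomials in $x,y$, and the products of $w$ with the linear ones. Let $\CC^*$ act by
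\[
t\cdot(x,y,z,w)=(x,ty,z,tw).
\]
The action is linear on each of the standard charts $\CC^5\subset X$, with the following weights (here $a,b\in\{1,2\}$).
\[
\begin{array}{c|c|c|c}
\text{chart}&\text{weights}&\text{fixed component}&\text{weight of }L\\ \hline
x_az_b\ne0&(0,0,1,1,1)&Y_0=\{y=0,\ w=0\}&0\\
x_aw\ne0&(-1,-1,0,1,1)&Y_1=\{y=0,\ z=0\}&1\\
y_aw\ne0&(-1,-1,0,1,1)&Y_2=\{x=0,\ z=0\}&2\\
y_az_b\ne0&(-1,-1,-1,0,0)&Y_3=\{x=0,\ w=0\}&3
\end{array}
\]
So the action is equalized, $r=3$, and the Bia{\l}ynicki-Birula cells of $Y_1$ and $Y_2$ all have codimension two.

From the basis of $\HH^0(X,L)$ we see that $U_{1,2}=\{x\ne0,\ y\ne0\}$. A point of this set has interval $[0,3]$ if $z\ne0$, and $[1,2]$ if $z=0$. By Proposition \ref{prop:wall}(c), the inverse images of $Y_1$ and of $Y_2$ in the fourfold $\GX_{1,2}$ are the same smooth surface $S=\{z=0\}$. Hence $\CX_{0,2}$ and $\CX_{1,3}$ are both equal to the blowup of $\GX_{1,2}$ along $S$, and so is $\CX=\CX_{0,2}\vee\CX_{1,3}$.

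The exceptional divisor $E$ is a $\PP^1$-bundle over $S$. The fiber product $\CX_{0,2}\times_{\GX_{1,2}}\CX_{1,3}$ is thus the union of two different fourfolds: the diagonal, which is the main component, and $E\times_SE$. Its normalization is disconnected, so it is not $\CX$.
\end{example}

\begin{remark}
The example shows that one must pass to the main component also in \cite[Lemma 5.8]{ORSW}. It shows as well that a chain of orbit closures from $Y_0$ to $Y_r$ need not be a limit of general orbits, so that \cite[Corollary 5.9]{ORSW} (restated in \cite[Corollary 2.7]{OS}) requires a further hypothesis. Indeed, the closures of the orbits of
\[
(x,0,z,1),\qquad(x,y,0,1),\qquad(0,y,z',1)
\]
form such a chain, and a different one for each $([x],[y],[z],[z'])\in(\PP^1)^4$. On the other hand, the reducible cycles in the fourfold $\overline{\CX}$ form a set of dimension at most three. The variety $X$ is not convex, since the section $\{z=0\}\simeq\PP^3$ has normal bundle $\cO(-2)^{\oplus2}$. So the example does not contradict the results on convex varieties in \cite{ORSW,OS}.
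\end{remark}

\end{document}
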